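# Sums of free variables in fully symmetric spaces: a short proof by a Lagrange multiplier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cadilhac and Ricard estimated the norm of a sum of free variables with amalgamation in every fully symmetric space, by means of a decomposition $x_i=u_i\alpha+\beta u_i+u_i\gamma_i$. We give a short proof of the decomposition and of the resulting inequalities, with the same generality and the same constants. The decomposition is the Euler–Lagrange equation of a maximization problem in a Hilbert space. Testing this equation on multiples of the maximizer shows that the multiplier has bounded densities, which are $\alpha,\beta,\gamma_i$.

## 1. The theorem

Let $(\mathcal M,\tau)$ be the tracial free product of finitely or countably many von Neumann algebras $\mathcal M_i$, amalgamated over $\mathcal N$, with $\tau(1)=1$. Let $\mathcal E$ and $\mathcal E_i$ be the trace preserving conditional expectations onto $\mathcal N$ and $\mathcal M_i$. Let
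$$\mathcal A=\bigoplus_i\mathcal M_i,\qquad \sigma(v)=\sum_i\tau(v_i)$$
be the von Neumann algebra of bounded families and its trace. We view $\mathcal N$ inside $\mathcal A$ as the constant families, and write $e_i$ for the unit of the $i$-th summand. The support of a positive operator $h$ is $s(h)$.

Let $W$ be the space of all $x\in\mathcal M$ that are $L_2$-convergent sums $x=\sum_i x_i$ with $x_i\in\mathcal M_i$ and $\mathcal Ex_i=0$. This is the space $E_\infty$ of [CR]. By freeness $x_i=\mathcal E_ix$, and $(x_i)\in\mathcal A\cap L_2(\mathcal A)$.

As in [CR], interpolation spaces are exact, and a fully symmetric space $E$ on $(0,\infty)$ is an interpolation space for $(L_1,L_\infty)$. For an operator $y$, $\|y\|_E$ is the norm in $E$ of its singular value function. Put $c(y)=\mathcal E(y^*y)^{1/2}$ for $y\in\mathcal M$. For $x\in W$ put
$$\|x\|_{E,c}=\|c(x)\|_E,\qquad \|x\|_{E,r}=\|c(x^*)\|_E,\qquad \|x\|_{E,d}=\|(x_i)\|_{E(\mathcal A)}.$$
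Let $\|x\|_{E,\cap}$ be the maximum of these three quantities, and let
$$\|x\|_{E,\Sigma}=\inf\big\{\|a\|_{E,c}+\|b\|_{E,r}+\|d\|_{E,d}:\ x=a+b+d,\ a,b,d\in W\big\}.$$

**Theorem** (Cadilhac–Ricard). *Let $x\in W$ and $X=(x_i)\in\mathcal A$.*

**(a)** *There are $u\in\mathcal A$, $\alpha,\beta\in\mathcal N_+$ and $\gamma\in\mathcal A_+$ such that*
$$X=u\alpha+\beta u+u\gamma, \tag{1}$$
$$s(\alpha)\le\sum_i\mathcal E(u_i^*u_i)\le1,\qquad s(\beta)\le\sum_i\mathcal E(u_iu_i^*)\le1,\qquad s(\gamma)\le u^*u\le1. \tag{2}$$
*Moreover $u\gamma=\delta u$ for some $\delta\in\mathcal A_+$ with $s(\delta)\le uu^*$.*

**(b)** *For every such decomposition and every fully symmetric space $E$,*
$$\tfrac14\max\{\|\alpha\|_E,\|\beta\|_E,\|\gamma\|_E\}\le\|x\|_E\le4\big(\|\alpha\|_E+\|\beta\|_E+\|\gamma\|_E\big).$$

**(c)** *For every fully symmetric space $E$,*
$$\tfrac1{16}\|x\|_{E,\Sigma}\le\|x\|_E\le12\|x\|_{E,\cap}.$$
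*A single decomposition $x=a+b+d$ gives the first inequality for all $E$.*

**(d)** *If $E$ is an interpolation space for $(L_1,L_2)$, then $\|x\|_E\le2\|x\|_{E,\Sigma}$. If it is one for $(L_2,L_\infty)$, then $\|x\|_{E,\cap}\le2\|x\|_E$.*

Part (a) is Proposition 3.7 of [CR], part (b) is Theorem 3.10, and parts (c) and (d) are Corollary 3.12, in the arXiv numbering.

### Previous results

The $L_\infty$ inequality is due to Voiculescu [V], and to Junge [J] with amalgamation. The $L_p$ inequalities are due to Junge, Parcet and Xu [JPX]. Sukochev and Zanin [SZ] treated symmetric spaces when $\mathcal N=\mathbb C$. Inequalities for independent variables and martingales [DPPS, RW, RWX] cover symmetric spaces away from $L_1$ and $L_\infty$. Cadilhac [C] introduced the decomposition $x_i=u_i\alpha+\beta u_i$ for Khintchine inequalities.

I know of no proof of the full theorem other than that of [CR]. That proof starts from a decomposition minimizing a sum of three $L_1$-type norms. To obtain (a), it uses:

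- a conditioned polar decomposition for unbounded operators, and duality for conditioned column norms;
- a truncation lemma, to show that the minimum is attained;
- the complementation of words of length one in $L_1$, to identify the dual of the sum norm;
- a second free product, of the algebras $\mathcal M_i\oplus\mathcal M_i$, to symmetrize the variables;
- an analysis of equality cases, to show that three polar parts come from a single $u$.

### What is new

The contribution of this note is the proof, which needs none of these five ingredients. We choose $u$ first, by weak compactness in a Hilbert space, among families that need not be centered. A Lagrange multiplier then gives (1) and (2) in weak form, with the same $u$ in all three terms from the start.

The multiplier is a state that is not known to be normal. The key observation is that its own equation bounds the relevant parts of it by a multiple of the trace (Steps 2 and 3 of Section 3).

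Part (b) rests on the same positivity as in [CR]. We read both of its inequalities from three linear maps and their adjoints, with no $K$-functional computation.

The separation argument in Step 1 is the standard proof of the Kuhn–Tucker theorem, also familiar from proofs of Grothendieck-type inequalities [P].

### Background used

Besides textbook functional analysis, we use only the following standard facts about the norms $\|\cdot\|_E$ on semifinite von Neumann algebras; see [DDP] and [PX, Section 2].

- We have $\|y^*\|_E=\|y\|_E$ and $\|ayb\|_E\le\|a\|_\infty\|y\|_E\|b\|_\infty$. If $0\le y\le z$, then $\|y\|_E\le\|z\|_E$.
- *Interpolation.* Let $E$ be an interpolation space for $(L_p,L_q)$. If a linear map between the spaces $L_p+L_q$ of two semifinite algebras has norm at most $K$ on $L_p$ and on $L_q$, then it has norm at most $K$ on $E$.

## 2. Notation and Voiculescu's inequality

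Define
$$\Phi:L_1(\mathcal A)\to L_1(\mathcal N),\qquad \Phi(v)=\sum_i\mathcal Ev_i,$$
$$S:L_1(\mathcal A)+L_2(\mathcal A)\to L_1(\mathcal M),\qquad Sv=\sum_i(v_i-\mathcal Ev_i).$$
Both maps are $\mathcal N$-bimodular. The map $\Phi$ is positive and $\tau\circ\Phi=\sigma$. The map $S$ has norm at most $2$ on $L_1$ by the triangle inequality, and at most $1$ on $L_2$ by orthogonality. Its adjoint is $S^*y=(\mathcal E_iy-\mathcal Ey)_i$. In particular,
$$SX=x,\qquad S^*x=X.$$

Let $V$ be the set of $v\in\mathcal A\cap L_2(\mathcal A)$ for which $\Phi(v^*v)$ and $\Phi(vv^*)$ are bounded. It contains the finitely supported families. It is a vector space and an $\mathcal N$-bimodule, because $|v+w|^2\le2|v|^2+2|w|^2$ and $|nv|^2\le\|n\|_\infty^2|v|^2$. By polarization,
$$\langle v,w\rangle=\big(\Phi(v^*w),\ \Phi(wv^*),\ v^*w\big)$$
is a positive sesquilinear map on $V$ with values in the unital C\*-algebra $\mathcal C=\mathcal N\oplus\mathcal N\oplus\mathcal A$. Put
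$$Q(v)=\langle v,v\rangle,\qquad B=\{v\in V:\ Q(v)\le1\}.$$
The map $Q$ is convex for the operator order, since for $0\le t\le1$,
$$tQ(v)+(1-t)Q(w)-Q\big(tv+(1-t)w\big)=t(1-t)Q(v-w)\ge0.$$

The following lemma is Voiculescu's inequality, which is also the starting point of [CR]. We recall its usual proof [V, J] for completeness.

**Lemma.** *If $v\in B$ and $y=Sv$, then $c(y)\le1$, $c(y^*)\le1$ and $\|y\|_\infty\le4$.*

*Proof.* Put $y_i=v_i-\mathcal Ev_i$. Then $\|y_i\|_\infty\le2$ and $\mathcal E(y_i^*y_i)=\mathcal E(v_i^*v_i)-|\mathcal Ev_i|^2$. Hence $c(y)^2=\sum_i\mathcal E(y_i^*y_i)\le1$, and likewise for $y^*$.

For the last bound we may assume that the sum is finite, since balls of $\mathcal M$ are closed in $L_2(\mathcal M)$. Let $P_i$ be the projection of $L_2(\mathcal M)$ onto the closed span of the reduced words whose first letter lies in $\mathcal M_i$. These projections are mutually orthogonal and commute with the left action of $\mathcal N$. A centered element of $\mathcal M_i$ maps the range of $P_i^\perp$ into that of $P_i$. Thus $P_i^\perp mP_i^\perp=\mathcal E(m)P_i^\perp$ for $m\in\mathcal M_i$, and
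$$y=\sum_iP_iy_iP_i^\perp+\sum_iP_i^\perp y_iP_i+\sum_iP_iy_iP_i.$$
The first sum $Y$ satisfies $Y^*Y\le\sum_i\mathcal E(y_i^*y_i)P_i^\perp\le1$. The second is the adjoint of the corresponding sum for $y^*$. The third has norm at most $2$. ∎

## 3. Proof of (a)

If $h\ge0$ and $0\le k\le1$, then $s(h)\le k$ is equivalent to $kh=h$. So (2) says that
$$u\in B,\qquad \Phi(u^*u)\alpha=\alpha,\qquad \Phi(uu^*)\beta=\beta,\qquad u^*u\gamma=\gamma. \tag{3}$$
We may assume that $x\ne0$.

**Step 1: a maximizer and its multiplier.** The set $B$ is convex. It lies in the unit ball of $L_2(\mathcal A)$, since $\sigma(v^*v)=\tau(\Phi(v^*v))$. It is closed in $L_2(\mathcal A)$, since the three components of $Q$ are continuous from $L_2$ to $L_1$. Hence it is weakly compact. Put
$$\ell(v)=\sigma(v^*X)=\tau\big((Sv)^*x\big),$$
and choose $u\in B$ maximizing $\operatorname{Re}\ell$. The maximum is positive, and after rescaling $x$ we may assume that it is $1$. By homogeneity,
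$$2\operatorname{Re}\ell(v)\le2\|Q(v)\|^{1/2}\le\|Q(v)\|+1\qquad(v\in V).$$
Thus the self-adjoint element
$$F(v)=Q(v)+\big(1-2\operatorname{Re}\ell(v)\big)1_{\mathcal C}$$
always has a nonnegative number in its spectrum.

Since $F$ is convex, the set $\{h\in\mathcal C_{sa}:h\ge F(v)\text{ for some }v\in V\}$ is convex. It is disjoint from the open convex cone of negative invertible elements. By the Hahn–Banach theorem, some nonzero functional is nonnegative on this set and nonpositive on the cone. After normalization it is a state $\varphi$ of $\mathcal C$, and
$$\varphi(F(v))\ge0\qquad(v\in V).$$
Write $\varphi=\varphi_1\oplus\varphi_2\oplus\varphi_3$, with positive functionals on $\mathcal N$, $\mathcal N$ and $\mathcal A$.

Since $F(u)=Q(u)-1\le0$, we have $\varphi(F(u))=0$. This has two consequences. First, $\varphi$ vanishes on the positive element $1-Q(u)$, so the Cauchy–Schwarz inequality gives
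$$\varphi(hQ(u))=\varphi(h)=\varphi(Q(u)h)\qquad(h\in\mathcal C). \tag{4}$$
Second, $u$ minimizes $\varphi\circ F$ on $V$. Differentiating in the directions $v$ and $iv$ gives $\ell(v)=\varphi(\langle v,u\rangle)$, that is,
$$\ell(v)=\varphi_1(\Phi(v^*u))+\varphi_2(\Phi(uv^*))+\varphi_3(v^*u)\qquad(v\in V). \tag{5}$$

**Step 2: the densities $\alpha$ and $\beta$.** Let $U=Su$, so that $\|U\|_\infty\le4$. For $n\in\mathcal N_+$, take $v=un$ and then $v=nu$ in (5). By (4),
$$\begin{aligned}
\tau(nU^*x)&=\varphi_1(n)+\varphi_2(\Phi(unu^*))+\varphi_3(n),\\
\tau(nxU^*)&=\varphi_1(\Phi(u^*nu))+\varphi_2(n)+\varphi_3(u^*nu).
\end{aligned}$$
All six terms on the right are nonnegative. Hence $0\le\varphi_j\le4\|x\|_\infty\,\tau$ on $\mathcal N$ for $j=1,2$. A positive functional dominated by a multiple of the trace has a bounded positive density. So
$$\varphi_1=\tau(\,\cdot\,\alpha),\qquad \varphi_2=\tau(\,\cdot\,\beta)\qquad\text{with }\alpha,\beta\in\mathcal N_+.$$
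By (4), $\Phi(u^*u)\alpha=\alpha$ and $\Phi(uu^*)\beta=\beta$.

**Step 3: the density $\gamma$.** Put $z=X-u\alpha-\beta u\in\mathcal A$ and $\gamma=u^*z$. With $v=m^*e_i$, equation (5) now reads
$$\varphi_3(mu_ie_i)=\tau(mz_i)\qquad(m\in\mathcal M_i). \tag{6}$$
Taking $m=gu_i^*$ and using (4), we get
$$\varphi_3(ge_i)=\tau(g\gamma_i)\qquad(g\in\mathcal M_i).$$
So $\gamma\ge0$. Taking $g=mu_i$ here and comparing with (6) gives $z=u\gamma$, which is (1). Also $u^*u\gamma=u^*z=\gamma$, which completes (3).

Finally, $\delta=u\gamma u^*$ satisfies $\delta u=u\gamma$ and $uu^*\delta=\delta$. ∎

## 4. Proof of (b)

Take any decomposition satisfying (1) and (3). Put $U=Su$ and $q=s(\gamma)$. Then $q\le u^*u$ and $qu^*u=q$; in particular $\sigma(q)\le1$. Define three maps into $\mathcal M$:
$$T_1n=S(un)=Un,\qquad T_2n=S(nu)=nU\qquad(n\in\mathcal N),$$
$$T_3g=S(ug)\qquad(g\in q\mathcal Aq).$$

Each has norm at most $4$ on $L_1$ and on $L_\infty$. For $T_1$ and $T_2$ this follows from $\|U\|_\infty\le4$. For $T_3$ we have $\|T_3g\|_1\le2\|g\|_1$. If $g\in q\mathcal Aq$ is a contraction, then
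$$(ug)^*(ug)\le q\le u^*u,\qquad (ug)(ug)^*\le uu^*.$$
So $ug\in B$, and $\|T_3g\|_\infty\le4$ by the Lemma.

By trace duality, the adjoints $T_j^*$ also have norm at most $4$ on $L_1$ and on $L_\infty$. By interpolation, all six maps have norm at most $4$ on $E$.

Applying $S$ to (1) gives
$$x=T_1\alpha+T_2\beta+T_3\gamma, \tag{7}$$
which proves the upper estimate. From $S^*x=X$, (1) and (3) we get
$$\begin{aligned}
T_1^*x&=\Phi(u^*X)=\alpha+\Phi(u^*\beta u)+\Phi(\gamma)\ \ge\ \alpha,\\
T_2^*x&=\Phi(Xu^*)=\Phi(u\alpha u^*)+\beta+\Phi(u\gamma u^*)\ \ge\ \beta,\\
T_3^*x&=qu^*Xq=q\alpha q+qu^*\beta uq+\gamma\ \ge\ \gamma,
\end{aligned} \tag{8}$$
which proves the lower estimate. ∎

## 5. Proof of (c) and (d)

We use the Cauchy–Schwarz inequality for $\mathcal E$:
$$|\mathcal E(w^*y)|\le c(y)\qquad\text{for }w,y\in\mathcal M\text{ with }c(w)\le1. \tag{9}$$
Indeed, with $h=\mathcal E(w^*y)$ we have $0\le\mathcal E(|y-wh|^2)\le c(y)^2-h^*h$, and the square root is operator monotone.

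**Proof of (c).** By the Lemma, $c(U)\le1$ and $c(U^*)\le1$. The elements $T_1^*x=\mathcal E(U^*x)$ and $T_2^*x=\mathcal E(xU^*)$ are positive by (8), so the second also equals $\mathcal E(Ux^*)$. Hence (8) and (9) give
$$\alpha\le c(x),\qquad \beta\le c(x^*),\qquad \|\gamma\|_E\le\|qu^*Xq\|_E\le\|X\|_E.$$
Together with (b), this yields $\|x\|_E\le12\|x\|_{E,\cap}$.

For the other inequality, use the decomposition (7):
$$a=U\alpha,\qquad b=\beta U,\qquad d=S(u\gamma).$$
These elements lie in $W$ and do not depend on $E$. We have $c(a)^2=\alpha\,c(U)^2\alpha\le\alpha^2$, so $c(a)\le\alpha$. Likewise $c(b^*)\le\beta$. The map $v\mapsto(v_i-\mathcal Ev_i)_i$ has norm at most $2$ on $L_1(\mathcal A)$ and on $\mathcal A$, so $\|d\|_{E,d}\le2\|\gamma\|_E$. By (b),
$$\|a\|_{E,c}+\|b\|_{E,r}+\|d\|_{E,d}\le\|\alpha\|_E+\|\beta\|_E+2\|\gamma\|_E\le16\|x\|_E.\qquad∎$$

**Proof of (d).** Let $y\in\mathcal M$, $\varepsilon>0$ and $w=y(c(y)+\varepsilon)^{-1}$, so that $c(w)\le1$. By (9), the map $Rz=\mathcal E(w^*z)$ is contractive on $L_2$ and on $L_\infty$. Its adjoint $R^*n=wn$ is therefore contractive on $L_2$ and on $L_1$. Moreover,
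$$R^*(c(y)+\varepsilon)=y,\qquad Ry=c(y)^2(c(y)+\varepsilon)^{-1}.$$
Both $c(y)+\varepsilon$ and $c(y)^2(c(y)+\varepsilon)^{-1}$ tend to $c(y)$ in operator norm as $\varepsilon\to0$. They also converge in $E$, because $\tau$ is finite.

Let $E$ be an interpolation space for $(L_1,L_2)$. Interpolating $R^*$ gives $\|y\|_E\le\|c(y)\|_E$ for all $y\in\mathcal M$. Interpolating $S$ gives $\|d\|_E\le2\|d\|_{E,d}$ for all $d\in W$. So every decomposition $x=a+b+d$ in $W$ satisfies
$$\|x\|_E\le\|a\|_{E,c}+\|b\|_{E,r}+2\|d\|_{E,d},$$
and $\|x\|_E\le2\|x\|_{E,\Sigma}$.

Let $E$ be an interpolation space for $(L_2,L_\infty)$. Interpolating $R$ gives $\|c(y)\|_E\le\|y\|_E$, which we apply to $y=x$ and $y=x^*$. Interpolating $S^*$ gives $\|X\|_E\le2\|x\|_E$. Hence $\|x\|_{E,\cap}\le2\|x\|_E$. ∎
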